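\documentclass[preprint,12pt]{elsarticle}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{Time-periodic nonlinear acoustics with large sources: existence and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing theory of time-periodic solutions to the Westervelt, Kuznetsov and Jordan-Moore-Gibson-Thompson (JMGT) equations assumes small sources, so that the coefficient of the second time derivative stays positive. We study sources of any size.

We prove that the periodic Kuznetsov equation has a solution with bounded pressure for arbitrarily large sources, in up to three space dimensions and with bounded measurable coefficients. This covers Dirichlet and absorbing boundary conditions as well as free space. For the Westervelt equation we prove acoustic saturation, without any symmetry or one-way approximation: the pressure at distance $R$ from sources and boundaries has a bound that does not depend on the excitation. In a homogeneous medium the best bound is comparable to $R^{-2}$ for small $R$ and to $R^{(d-1)/2}e^{-\alpha R}$ for large $R$, where $\alpha$ is the linear attenuation coefficient. For the JMGT equations we show that saturation fails at every positive relaxation time. The main tool is a maximum principle that uses periodicity and is not affected by degeneracy.
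\end{abstract}

\end{frontmatter}

\section{Introduction}

High-intensity ultrasound is often generated by continuous wave excitation, and the resulting field is then sought as a periodic function of time. The usual models for the velocity potential $u$ can be written together as
\begin{equation}\label{model}
\tau u_{ttt}+u_{tt}-c^2\Delta u-b\Delta u_t+\bigl(\eta u_t^2+\sigma|\nabla u|^2\bigr)_t+f=0
\quad\text{in }\Omega\times\TT,
\end{equation}
where $\Omega\subseteq\R^d$, $d\in\{1,2,3\}$, and $\TT=\R/T\mathbb{Z}$. The coefficients are the relaxation time $\tau\geq0$, the sound speed $c>0$, the attenuation $b>0$ and the nonlinearity parameter $\eta>0$. Up to a constant factor, $p=u_t$ is the acoustic pressure. There are two cases:
\begin{itemize}
\item $\sigma=1$ gives the Kuznetsov equation if $\tau=0$ and the JMGT-Kuznetsov equation if $\tau>0$;
\item $\sigma=0$ gives the Westervelt and JMGT-Westervelt equations. Their pressure form, with nonlinearity $\eta(p^2)_{tt}$, is the time derivative of \eqref{model}.
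\end{itemize}

Our starting point is the work of Kaltenbacher \cite{K24}, who proves well-posedness of these periodic problems for small sources, uniformly as $\tau\to0$. For $\tau=0$, small periodic solutions are also constructed by Celik and Kyed \cite{CK} for the Kuznetsov equation, and in \cite{K21,RK,AP} for the Westervelt equation. Smallness serves to keep the coefficient $1+2\eta u_t$ of $u_{tt}$ positive. It plays the same role for initial value problems; see the survey \cite{K26} and the recent paper \cite{BW}. Large solutions of the JMGT initial value problem can blow up \cite{NW}.

This leaves open what happens when the source is turned up. One question is whether a periodic state still exists. Another comes from experiment: beyond a certain driving level, the pressure received at a given point stops growing. This effect is called \emph{acoustic saturation} \cite{SMB,Duck}, and it limits the pressure that an ultrasound device can deliver. Its theoretical descriptions rely on weak shock theory or on one-way models of Burgers or paraxial type; see \cite{SMB,KASK,HB}. We do not know of a published proof for periodic solutions of a full wave equation, where sound can arrive from all directions and focus.

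In this paper we
\begin{itemize}
\item construct periodic solutions of the Kuznetsov equation for sources of any size. We allow discontinuous coefficients and absorbing boundaries, which the Kuznetsov result of \cite{K24} excludes even for small sources;
\item prove saturation for the Westervelt equation, and determine the saturation level as a function of distance up to constant factors;
\item show that degeneracy can occur only near sources and boundaries, within a distance that is independent of the amplitude for Westervelt and at most logarithmic in it for Kuznetsov;
\item prove that the JMGT equations do not saturate, however small $\tau>0$ is.
\end{itemize}

Where $1+2\eta u_t$ changes sign, the pressure solves a forward-backward parabolic equation; see \cite{DMR} for the difficulties of such problems. We therefore do not treat $t$ as an evolution variable. For $\tau=0$, inverting $\partial_t+c^2/b$ turns \eqref{model} into a viscous Hamilton-Jacobi equation on $\Omega\times\TT$, with a convex Hamiltonian and a memory term. The main observation is that the memory term has a good sign and, by periodicity, dominates $\sup_t u^2$. As a result, for a large constant $N$, both $Nu+u_t$ and $Nu-u_t$ satisfy a local differential inequality with quadratic absorption.

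We combine this with several classical ideas. These are the comparison with a multiple $\lambda<1$ of a subsolution for convex Hamiltonians, as in \cite{Ishii}, the barriers of Keller and Osserman \cite{Keller,Osserman}, Oleinik's one-sided estimate \cite{Oleinik}, and Caffarelli's use of the weak Harnack inequality for elliptic systems \cite{Caf}.

Section~\ref{sec:main} states the results. Section~\ref{sec:max} contains the a priori estimates and Section~\ref{sec:ex} the existence proof. The far field is treated in Section~\ref{sec:far}, and the case $\tau>0$ in Section~\ref{sec:tau}.

\subsection*{Notation and auxiliary facts}

\paragraph{Functions}
We set $\omega=2\pi/T$. The operators $\nabla$ and $\Delta$ act in $x$, and $Du=(\nabla u,u_t)$. A function has \emph{zero mean} if its integral over $\TT$ vanishes at each $x$. For locally Lipschitz $u$, the peak pressure is
\[
\Pi_u(x)=\|u_t(x,\cdot)\|_{L^\infty(\TT)}.
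\]
If $u$ has zero mean, then $|u|\leq T\,\Pi_u$. Balls $B_R$ are centred at the origin unless a centre is indicated.

\paragraph{Constants}
We assume throughout that
\begin{equation}\label{coeff}
b,\ c,\ \eta\ \text{ are measurable functions of $x$ lying between two positive constants.}
\end{equation}
Constants $C$ depend on these bounds, on $d$ and $T$, and on any further quantities we name.

\paragraph{Inequalities}
For the Laplacian in any dimension we have the gradient estimate \cite[Section 3.4]{GT}
\begin{equation}\label{poisson}
|\nabla v(0)|\leq C\Bigl(r^{-1}\operatorname*{osc}_{B_r}v+r\|\Delta v\|_{L^\infty(B_r)}\Bigr).
\end{equation}
If $v\geq0$ and $\Delta v\leq A$ in $B_{4r}$, with $A\geq0$ and $r\leq1$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\begin{equation}\label{harnack}
\frac{1}{|B_{2r}|}\int_{B_{2r}}v\leq C\Bigl(\inf_{B_r}v+Ar\Bigr).
\end{equation}
Now let $\Omega$ be smooth and bounded. For small $r$, \eqref{harnack} also holds for balls centred in $\overline\Omega\times\R$ and intersected with $\Omega\times\R$, provided $|\partial_\nu v|\leq A$ on the boundary. To see this, flatten the boundary, reflect evenly, write the boundary flux as the divergence of a bounded field, and apply the same theorem.

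Finally, let $v$, $v_t$ and $\Delta v$ be bounded in $B_2\times\TT$, and let $a v_t+B\cdot\nabla v-b\Delta v=g$ with measurable $a\in[\frac12,\frac32]$ and bounded $B$. The Krylov-Safonov theorem \cite{KS} gives $\theta>0$ and $C$, depending on $\|B\|_\infty$, such that
\begin{equation}\label{ks}
\|v\|_{C^\theta(\overline B_1\times\TT)}\leq C\bigl(\|v\|_\infty+\|g\|_\infty\bigr).
\end{equation}

\section{Main results}\label{sec:main}

Except in Theorem~\ref{thm:tau} and its proof, we take $\tau=0$. Beyond degeneracy the pressure may jump in time, so an entropy condition is needed. We exclude upward jumps.

\begin{definition}\label{def:adm}
Let $f\in L^\infty(\Omega\times\TT)$ have zero mean. An \emph{admissible solution} in $\Omega$ is a locally Lipschitz function $u$ on $\Omega\times\TT$, with zero mean and $\Delta u\in L^1_{loc}$, such that
\begin{equation}\label{weak}
\bigl(u_t+\eta u_t^2+\sigma|\nabla u|^2-b\Delta u\bigr)_t-c^2\Delta u+f=0
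\end{equation}
in distributions, and such that for all $\Omega'\Subset\Omega$ and $\theta>0$ there is $h_0>0$ with
\begin{equation}\label{entropy}
u_t(x,t+h)-u_t(x,t)\leq\theta\quad\text{a.e.\ in }\Omega'\times\TT,\quad 0<h\leq h_0 .
\end{equation}
\end{definition}

Condition \eqref{entropy} holds whenever the pressure is continuous. No sign is imposed on $1+2\eta u_t$. The zero mean condition says that the medium is at rest on average.

We prove existence in three settings.
\begin{itemize}
\item[(F)] Free space: $\Omega=\R^d$.
\item[(D)] Dirichlet conditions on a bounded Lipschitz domain $\Omega$. We require that $\Pi_u(x)\to0$, and hence $u\to0$, as $x\to\partial\Omega$.
\item[(A)] Absorbing or impedance conditions $\partial_\nu u+\beta u_t+\gamma u=0$ on a smooth bounded domain $\Omega$, where $\beta\geq0$ and $\gamma>0$ are smooth on $\partial\Omega$. We require $u\in C(\overline\Omega\times\TT)$, $u_t\in L^\infty$, $\nabla u\in L^2$, $\Delta u\in L^1$, and
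\begin{equation}\label{green}
\int_{\Omega\times\TT}(\nabla u\cdot\nabla v+v\Delta u)+\int_{\partial\Omega\times\TT}(\beta u_t+\gamma u)v=0
\quad\text{for all }v\in C^1(\overline\Omega\times\TT).
\end{equation}
\end{itemize}

\begin{theorem}[Existence for large sources]\label{thm:ex}
Assume \eqref{coeff}, and let $f$ have zero mean with $f,f_t\in L^\infty(\Omega\times\TT)$. In each of the settings (F), (D), (A), the Kuznetsov equation has an admissible solution with
\begin{equation}\label{sqrt}
\|u_t\|_{L^\infty(\Omega\times\TT)}\leq C\bigl(1+\|f\|_{L^\infty(\Omega\times\TT)}\bigr)^{1/2},
\end{equation}
where $C$ does not depend on $\Omega$, $\beta$, $\gamma$. The same holds for $\sigma=0$.
\end{theorem}

The exponent $\frac12$ is the one exhibited by the spatially constant solutions $u=A\sin\omega t$.

We turn to saturation. For constant coefficients, let
\begin{equation}\label{W}
\alpha=\Re\sqrt{\frac{-\omega^2}{c^2+i\omega b}}>0,\qquad W(R)=(1+R)^{\frac{d-1}{2}}e^{-\alpha R}.
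\end{equation}
Thus $\alpha$ is the attenuation coefficient of a linear plane wave of frequency $\omega$. For small $b$ it is close to the familiar value $b\omega^2/(2c^3)$.

\begin{theorem}[Acoustic saturation]\label{thm:sat}
Let $\sigma=0$, and define
\[
S(R)=\sup\bigl\{\Pi_u(0)\,:\,u\text{ is an admissible solution in $B_R$ with }f=0\bigr\}.
\]
No condition is imposed on $\partial B_R$.
\begin{enumerate}
\item[(i)] Under \eqref{coeff}, $S(R)\leq C(1+R^{-2})$ for all $R>0$.
\item[(ii)] If $b$, $c$, $\eta$ are constant, then for all $R>0$
\[
C^{-1}(1+R^{-2})\,W(R)\leq S(R)\leq C(1+R^{-2})\,W(R).
\]
\end{enumerate}
\end{theorem}

For the Kuznetsov equation the same decay sets in after a logarithmic distance.

\begin{theorem}\label{thm:far}
Let $b$, $c$, $\eta$ be constant, and let $u$ be an admissible solution in $B_R$ with $f=0$. Set $R_u=3$ if $\sigma=0$, and $R_u=C\log(2+\|u_t\|_{L^\infty(B_R\times\TT)})$ with a suitable $C$ if $\sigma=1$. If $R>R_u$, then
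\[
\Pi_u(0)+\|\nabla u(0,\cdot)\|_{L^\infty(\TT)}\leq C\,W(R-R_u).
\]
\end{theorem}

In a homogeneous medium, therefore, $1+2\eta u_t\geq\frac12$ at all points far enough from the sources and the boundary. A fixed distance suffices for Westervelt. For the Kuznetsov solutions of Theorem~\ref{thm:ex}, the distance $C\log(2+\|f\|_\infty)$ suffices. The free space solutions generated by compactly supported sources decay exponentially. Letting $R\to\infty$ also shows that zero is the only admissible solution of the unforced Westervelt equation in $\R^d$, with no growth assumption.

\begin{remark}
Condition \eqref{entropy} cannot be dropped from Theorem~\ref{thm:sat}. Let $u_t$ be a zero mean function of $t$ alone that takes two values with sum $-1/\eta$. Then $u$ solves \eqref{weak} with $f=0$, and the two values can be arbitrarily large.
\end{remark}

The relaxation term changes the picture, even for smooth solutions.

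\begin{theorem}[No saturation for JMGT]\label{thm:tau}
Let $\tau,b,c,\eta$ be positive constants and $\sigma\in\{0,1\}$. For all $A,R>0$, equation \eqref{model} with $f=0$ has a smooth zero mean solution in $\{|x_1|<R\}\times\TT$ such that $\Pi_u(x)\geq A$ at every point of this slab.
\end{theorem}

\begin{remark}
We do not claim uniqueness for large sources. Our constants are not uniform as $b\to0$, so Theorem~\ref{thm:sat} gives the dependence on distance for a fixed medium and frequency, and does not recover the numerical levels of weak shock theory. We leave open whether the logarithm in Theorem~\ref{thm:far} is needed, and whether periodic solutions exist for all sources when $\tau>0$.
\end{remark}

\section{A priori estimates; proof of Theorem~\ref{thm:sat} (i)}\label{sec:max}

In this section $\sigma$ may be any measurable function of $x$ with values in $[0,1]$.

\subsubsection*{Hamilton-Jacobi formulation}
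For $(\xi,s)\in\R^d\times\R$ let $Q(\xi,s)=\sigma|\xi|^2+\eta s^2$. We write $Q[\cdot,\cdot]$ for the associated bilinear form. Set
\[
\Lambda=\frac{c^2}{b},\qquad p_0=\frac1{2\eta},\qquad P_0=(0,p_0),\qquad P=Du+P_0,\qquad H=Q(P)\geq0 .
\]
Then \eqref{weak} reads $(\partial_t+\Lambda)\,b\Delta u=H_t+f$. On periodic functions, $\K=\Lambda(\partial_t+\Lambda)^{-1}$ is the average
\[
\K v(t)=\int_0^T\frac{\Lambda e^{-\Lambda s}}{1-e^{-\Lambda T}}\,v(t-s)\,ds,
\qquad (\K v)_t=\Lambda(v-\K v).
\]
Its kernel has a positive lower bound. With $G=\Lambda^{-1}\K f$, equation \eqref{weak} is the case $\eps=0$ of
\begin{equation}\label{HJ}
b\,\Delta_\eps u=H-\K H+G,\qquad \Delta_\eps=\Delta+\eps\partial_t^2,\qquad 0\leq\eps\leq1 .
\end{equation}
We regard $b$ and $\Lambda$ as independent coefficients in \eqref{HJ}. By a \emph{solution} of \eqref{HJ} we mean an admissible solution if $\eps=0$, and a distributional solution of class $C^1$ with zero mean if $\eps>0$. No constant below depends on $\eps$, on $\sigma$, or on the averaging parameter $h$.

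For $\eps=0$, equation \eqref{HJ} shows that $\Delta u$ is locally bounded. Hence $u(\cdot,t)$ is locally bounded in $C^{1,1/2}$, uniformly in $t$, and $\nabla u$ is continuous in $(x,t)$.

Admissibility enters through the following lemma.

\begin{lemma}\label{lem:min}
Let $u$ solve \eqref{HJ}, and let $v=au+\psi$ with a constant $a>0$ and $\psi\in C^1$. Suppose that, for some $\theta,L>0$,
\[
\Delta_\eps v\leq-\theta+L\bigl(|Dv|+|Dv|^2\bigr)
\]
near an interior point $z_0=(x_0,t_0)$. Then $v$ has no local minimum at $z_0$.
\end{lemma}

\begin{proof}
Suppose it has one. We claim that $Dv$ is essentially as small as we like in a small neighbourhood of $z_0$. By continuity this is clear, except for $v_t$ when $\eps=0$. Given $\theta'>0$, apply \eqref{entropy} to $v$ and average over $h\in(0,h_0)$. For small $h_0$ we get, a.e.\ near $z_0$,
\[
\frac{v(x,t+h_0)-v(x,t)}{h_0}-\theta'\leq v_t(x,t)\leq\frac{v(x,t)-v(x,t-h_0)}{h_0}+\theta' .
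\]
At $z_0$ the first quotient is nonnegative and the second is nonpositive. Both are continuous, so $|v_t|\leq2\theta'$ near $z_0$. This proves the claim.

It follows that $\Delta_\eps v\leq-\theta/2$ near $z_0$. For $\eps>0$ this contradicts the minimum principle. For $\eps=0$, continuity in $t$ gives $\Delta v(\cdot,t_0)\leq-\theta/2$ near $x_0$, with the same contradiction.
\end{proof}

\subsubsection*{Pressure estimates}
Let $N=8\|\Lambda\|_\infty$, $0<|h|\leq1/(2N)$ and $\lambda=1-N|h|\in[\frac12,1)$. Both signs of $h$ are allowed. Define
\[
v^h(t)=\int_0^\infty e^{-s}v(t+hs)\,ds,\qquad
\mathcal D_hv=\frac{v-\lambda v^h}{|h|}=Nv^h-\sgn(h)\,\partial_tv^h .
\]
The last equality holds because $h\,\partial_tv^h=v^h-v$. These operators commute with $\K$, with derivatives, and with the coefficients. If $u$ solves \eqref{HJ}, then $u^h\in C^1$. Thus Lemma~\ref{lem:min} applies to $\mathcal D_hu$ plus any smooth function.

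\begin{lemma}\label{lem:key}
If $u$ solves \eqref{HJ}, then $w=\mathcal D_hu$ satisfies
\begin{equation}\label{key}
b\,\Delta_\eps w\leq-c_1w^2+C_1\bigl(1+\|f\|_\infty+Q(Dw)\bigr),
\end{equation}
with constants $c_1,C_1>0$ that do not depend on $b$.
\end{lemma}

\begin{proof}
We have $P=\lambda P^h+|h|Z$ with $Z=Dw+NP_0$. Expand $H=Q(P)$. Then use $2Q[P^h,Z]\leq\frac N2Q(P^h)+\frac2NQ(Z)$ and Jensen's inequality $Q(P^h)\leq H^h$. This gives
\[
H\leq\Bigl(\lambda^2+\frac{\lambda N|h|}{2}\Bigr)H^h+\Bigl(\frac{2|h|}N+h^2\Bigr)Q(Z).
\]
Since $\lambda^2-\lambda=-\lambda N|h|$, it follows that
\[
\mathcal D_hH\leq-\frac N4H^h+\frac3NQ(Z).
\]
For the memory term we have
\[
\mathcal D_h\K H=N\K H^h-\sgn(h)\Lambda\bigl(H^h-\K H^h\bigr)\geq\frac{7N}8\K H^h-\frac N8H^h .
\]
Also $|\mathcal D_hG|\leq C\|f\|_\infty$, because $G_t=f-\K f$. Applying $\mathcal D_h$ to \eqref{HJ} therefore yields
\[
b\,\Delta_\eps w\leq-\frac N8\bigl(H^h+\K H^h\bigr)+C\bigl(1+\|f\|_\infty+Q(Dw)\bigr).
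\]
Now $(u_t^h)^2\leq C(1+H^h)$. Since $u^h$ has zero mean and the kernel of $\K$ is bounded below,
\[
(u^h)^2\leq T\int_\TT(u_t^h)^2\,dt\leq C\bigl(1+\K H^h\bigr).
\]
Hence $w^2\leq C(1+H^h+\K H^h)$, and \eqref{key} follows.
\end{proof}

A lower bound on $w$ controls the pressure from both sides:
\begin{equation}\label{twosided}
\mathcal D_hu(x,\cdot)\geq-\zeta(x)\ \text{ for all small }h\neq0
\quad\Longrightarrow\quad \Pi_u(x)\leq e^{NT}\zeta(x).
\end{equation}
Indeed, letting $h\to0$ from either side gives $|u_t|\leq Nu+\zeta$. We then apply Gronwall's inequality, starting from a zero of $u(x,\cdot)$.

\begin{lemma}\label{lem:local}
Let $u$ solve \eqref{HJ} in $B_R$ with $f=0$. If $\sigma=0$, then $\Pi_u(0)\leq C(1+R^{-2})$. For general $\sigma$,
\[
\Pi_u(0)\leq C\bigl(1+e^{-\kappa R}\|u_t\|_{L^\infty(B_R\times\TT)}\bigr)
\]
with a constant $\kappa>0$.
\end{lemma}

\begin{proof}
By shrinking $R$ slightly we may assume that $u$ is Lipschitz on $\overline B_R\times\TT$. Let $\zeta(x)>0$ be smooth in $B_R$, with $w+\zeta\geq0$ near $\partial B_R$ and
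\begin{equation}\label{barrier}
c_1\zeta^2\geq C_1\bigl(1+2\sigma|\nabla\zeta|^2\bigr)+b\Delta\zeta .
\end{equation}
Suppose $v=w+\zeta$ has a negative minimum. Near that point $w^2\geq\zeta^2+\theta$ for some $\theta>0$. By \eqref{key} and \eqref{barrier}, $b\Delta_\eps v\leq-c_1\theta+C|Dv|^2$ there. This contradicts Lemma~\ref{lem:min}. So $w\geq-\zeta$, and \eqref{twosided} applies.

If $\sigma=0$, take $\zeta=A(1+\varphi)$ with $\varphi=R^2(R^2-|x|^2)^{-2}$. Since $\Delta\varphi\leq(4d+24)\varphi^2$, inequality \eqref{barrier} holds for a large $A$ independent of $R$.

In general $|w|\leq M:=(NT+1)\|u_t\|_\infty$. Take $\zeta=A+M\exp\bigl(\kappa(\sqrt{1+|x|^2}-R)\bigr)$ with $A\geq1\geq\kappa$. Then $|\nabla\zeta|\leq\kappa\zeta$ and $\Delta\zeta\leq(d+1)\kappa\zeta^2$. So \eqref{barrier} holds for $A$ large and $\kappa$ small.
\end{proof}

The first assertion of the lemma is Theorem~\ref{thm:sat} (i).

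\subsubsection*{Gradient estimate}
If $\sigma\neq0$, then \eqref{HJ} resembles an elliptic system with quadratic gradient growth, with one component $u(\cdot,t)$ for each $t$. Bounded solutions of such systems need not be continuous. Here the zero mean condition lets us adapt the argument of \cite{Caf}.

\begin{lemma}\label{lem:grad}
Let $u$ solve \eqref{HJ} in $B_\rho$, with $|u_t|+|f|\leq A$. Then $|\nabla u|\leq C(A,\rho)$ in $B_{\rho/2}\times\TT$. The constant does not depend on the upper bound of $b$.
\end{lemma}

\begin{proof}
We first prove a H\"older estimate. Since $\K H\geq0$, we have $\Delta_\eps u\leq C(1+|\nabla u|^2)$. For $L$ large, $Y=-e^{-Lu}$ therefore satisfies
\begin{equation}\label{super}
\Delta_\eps Y\leq C-C^{-1}|\nabla u|^2 .
\end{equation}
Fix $x\in B_{3\rho/4}$. For small $r$ set
\[
m_r(t)=\min_{\overline B_r(x)}u(\cdot,t),\qquad O(r)=-\int_\TT m_r\,dt .
\]
Since $u$ has zero mean,
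\begin{equation}\label{Or}
\int_\TT\bigl(u(y,t)-m_r(t)\bigr)\,dt=O(r)\qquad\text{for all }y\in B_r(x).
\end{equation}
For fixed $t$, consider the function
\[
(y,s)\mapsto Y(y,t+\sqrt\eps\,s)+e^{-Lm_{4r}(t)}+Cr .
\]
It is uniformly Lipschitz in $s$. It is nonnegative on the $(d+1)$-dimensional ball of radius $4r$ about $(x,0)$, and its Laplacian is at most $C$. Since $Y$ is an increasing bi-Lipschitz function of $u$, \eqref{harnack} gives
\[
\frac1{|B_r|}\int_{B_r(x)}\bigl(u(y,t)-m_{4r}(t)\bigr)\,dy\leq C\bigl(m_r(t)-m_{4r}(t)+r\bigr).
\]
Integrating in $t$, we get $O(4r)\leq C(O(4r)-O(r)+r)$. Thus $O(r)\leq(1-C^{-1})O(4r)+r$, and iteration gives $O(r)\leq Cr^{2\theta}$ for some $\theta\in(0,\frac12)$. The integrand in \eqref{Or} is nonnegative and $2A$-Lipschitz in $t$. Its supremum is therefore at most $Cr^\theta$, so
\begin{equation}\label{holder}
\operatorname*{osc}_{B_r(x)}u(\cdot,t)\leq Cr^\theta\qquad\text{for all }t .
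\end{equation}

Now let $n(x)=\max_t|\nabla u(x,t)|$. By \eqref{HJ}, $|\Delta_\eps u|\leq C(1+n^2)$. We apply \eqref{poisson} in the variables $(y,s)$ and use \eqref{holder}. For $r\leq r_0(\rho)$ this gives
\[
n(x)\leq C_2\Bigl(r^{\theta-1}+r\sup_{B_r(x)}n^2\Bigr).
\]
Let $\ell(x)=\frac34\rho-|x|$, and let $x$ maximize $\ell n$ on $\overline B_{3\rho/4}$. We may assume that the maximum is positive. Then $n\leq2n(x)$ on $B_{\ell(x)/2}(x)$. Put $r=1/(8C_2n(x))$. If $r>\min\{r_0,\ell(x)/2\}$, then $\ell(x)n(x)\leq C$. Otherwise $n(x)\leq Cn(x)^{1-\theta}+n(x)/2$, so $n(x)\leq C$. In both cases $\ell n\leq C$.
\end{proof}

\subsubsection*{One-sided estimate}
The qualitative condition \eqref{entropy} improves to a quantitative one.

\begin{lemma}\label{lem:ole}
Let $u$ solve \eqref{HJ} in $B_\rho$, with $|Du|+|f|+|f_t|\leq A$. Then $u_{tt}\leq C(A,\rho)$ in $B_{\rho/2}\times\TT$, in the sense of distributions.
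\end{lemma}

\begin{proof}
For $h>0$ let
\[
Jv(t)=\tfrac12\bigl(v^h+v^{-h}\bigr)(t)=\int_\R j(s)\,v(t+s)\,ds,\qquad j(s)=\frac{e^{-|s|/h}}{2h}.
\]
Then $(Jv)_{tt}=h^{-2}(Jv-v)$. Moreover, for any number $a$,
\begin{equation}\label{Jt}
(Jv)_t(t)=\frac1h\int_\R j(s)\sgn(s)\bigl(v(t+s)-a\bigr)\,ds .
\end{equation}
Put $q=(Ju)_{tt}$, and define
\[
V=\frac{JH-Q(JP)}{h^2}=\frac1{h^2}\int_\R j(s)\,Q\bigl(P(t+s)-JP(t)\bigr)\,ds\geq0 .
\]
We apply the Cauchy-Schwarz inequality in \eqref{Jt} twice. With $v=u_t$ and $a=Ju_t(t)$ we get $\eta q^2\leq V$. With $v=H$ and $a=Q(JP(t))$ we get $|(JH)_t|\leq CV^{1/2}$. Consequently
\[
\bigl|(\K JH)_{tt}\bigr|=\bigl|\Lambda(JH)_t-\Lambda^2(JH-\K JH)\bigr|\leq C\bigl(1+V^{1/2}\bigr).
\]
Since $JP-P=h^2Dq$, we also have
\[
(JH)_{tt}=V+\frac{Q(JP)-Q(P)}{h^2}\geq V-C|Dq| .
\]
Apply $\partial_t^2J$ to \eqref{HJ}, and note that $G_{tt}$ is bounded. We obtain
\[
b\,\Delta_\eps q\geq V-CV^{1/2}-C-C|Dq|\geq\tfrac12\eta q^2-C-C|Dq| .
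\]
Let $\zeta=L(\rho^2-|x|^2)^{-2}$ and $v=\zeta-q=h^{-2}u+(\zeta-h^{-2}Ju)$. For $L$ large, $\zeta^2$ exceeds any given multiple of $1+|\nabla\zeta|+|\Delta\zeta|$. Hence $b\Delta_\eps v\leq-1+C|Dv|$ on $\{v<0\}$. By Lemma~\ref{lem:min}, $q\leq\zeta$. Now let $h\to0$.
\end{proof}

\section{Existence for large sources; proof of Theorem~\ref{thm:ex}}\label{sec:ex}

\subsubsection*{Elliptic regularization}
In cases (F) and (D), let $\Omega_n\Subset\Omega$ be smooth bounded domains that exhaust $\Omega$, and impose $u=0$ on $\partial\Omega_n$. In case (A), let $\Omega_n=\Omega$ and keep the boundary condition. Take $\eps=1/n$, and replace $\sigma$ by zero where $\dist(x,\partial\Omega_n)<1/n$.

Let $X$ be the space of zero mean functions in $C^1(\overline\Omega_n\times\TT)$. For $v\in X$, let $u=\mathcal Tv$ solve
\[
b\,\Delta_\eps u=(1-\K)\,Q(Dv+P_0)+G
\]
with the chosen boundary condition. This is a Dirichlet problem, or a regular oblique derivative problem with $\gamma>0$. It has a unique solution in $W^{2,q}$ for every finite $q>1$ \cite[Section 2.4]{Gri}. The time mean of $u$ is harmonic and satisfies a homogeneous Dirichlet or Robin condition, so it vanishes. Thus $\mathcal T:X\to X$ is continuous and compact.

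Suppose $u=s\mathcal Tu$ with $0<s\leq1$. Then $u$ solves \eqref{HJ} with $b/s$ in place of $b$ and the same $\Lambda$. The function $w=\mathcal D_hu$ satisfies the same boundary condition as $u$. It cannot have a negative minimum on the boundary. This is clear for Dirichlet conditions. In case (A), such a point would have $\partial_\nu w\leq0$, $w_t=0$ and $\gamma w<0$, which is impossible. At an interior minimum, Lemmas~\ref{lem:min} and~\ref{lem:key} give $c_1w^2\leq C_1(1+\|f\|_\infty)$. By \eqref{twosided}, the bound \eqref{sqrt} holds, uniformly in $s$ and $n$.

For fixed $n$, Lemma~\ref{lem:grad} now bounds $\nabla u$ on the support of the truncated $\sigma$, uniformly in $s$. Hence $H$ is bounded, and so is $\|u\|_X$. The Leray-Schauder theorem gives a fixed point $u_n$ of $\mathcal T$.

\subsubsection*{Passage to the limit}
By \eqref{sqrt} and Lemmas~\ref{lem:grad} and~\ref{lem:ole}, on each compact subset of $\Omega\times\TT$ we have, for large $n$,
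\[
|Du_n|+|\Delta_\eps u_n|\leq C,\qquad \partial_t^2u_n\leq C .
\]
Along a subsequence, $u_n\to u$ locally uniformly. The functions $u_n(x,t)-Ct^2/2$ are concave in $t$, so $\partial_tu_n\to u_t$ a.e. For $\chi\in C_c^\infty(\Omega)$,
\[
\int\chi\nabla u_n\cdot\nabla(u_n-u)
=-\int(u_n-u)\bigl(\chi\Delta_\eps u_n+\nabla\chi\cdot\nabla u_n\bigr)-\frac1n\int\chi\,\partial_tu_n\,\partial_t(u_n-u)\to0 .
\]
Hence $\nabla u_n\to\nabla u$ in $L^2_{loc}$, and we may pass to the limit in \eqref{HJ}. The limit satisfies \eqref{weak} and \eqref{sqrt}. It is admissible, because $u_{tt}$ is locally bounded above. This settles case (F).

\subsubsection*{Boundary conditions}
In the rest of this section, constants may depend on $f$, $\Omega$, $\beta$ and $\gamma$, but not on $n$.

In case (D), let $\zeta_0\in C(\overline\Omega)$ solve $-\Delta\zeta_0=1$ in $\Omega$ with $\zeta_0=0$ on $\partial\Omega$. By \eqref{sqrt} and \eqref{key}, $w=\mathcal D_hu_n$ satisfies $|w|\leq L$ and $\Delta_\eps w\leq L(1+|Dw|^2)$ for some $L$. Let $\zeta=L^{-1}\log(1+A\zeta_0)$. Then
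\[
\Delta\zeta=-AL^{-1}e^{-L\zeta}-L|\nabla\zeta|^2 .
\]
The function $v=w+\zeta$ is positive on $\partial\Omega_n$. Where $v<0$ we have $\zeta<L$, and therefore
\[
\Delta_\eps v\leq L-AL^{-1}e^{-L^2}+2L|\nabla\zeta||Dv|+L|Dv|^2 .
\]
For $A>L^2e^{L^2}$, Lemma~\ref{lem:min} gives $v\geq0$. By \eqref{twosided}, $\Pi_{u_n}\leq C\zeta_0$. Hence $\Pi_u\leq C\zeta_0$, which is the boundary condition in (D).

In case (A), $\partial_\nu u_n=-\beta\partial_tu_n-\gamma u_n$ is uniformly bounded. We can thus use the boundary version of \eqref{harnack} in the proof of \eqref{holder}. This shows that the $u_n$ are uniformly H\"older continuous on $\overline\Omega\times\TT$, so they converge uniformly there. Integrating \eqref{super} over $\Omega\times\TT$ bounds $\nabla u_n$ in $L^2$. By \eqref{HJ}, $\Delta_\eps u_n$ is then bounded in $L^1$. For $v\in C^1(\overline\Omega\times\TT)$ we have
\begin{equation}\label{greenn}
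\int_{\Omega\times\TT}\Bigl(\nabla u_n\cdot\nabla v+\frac1n\partial_tu_n\,v_t+v\,\Delta_\eps u_n\Bigr)
+\int_{\partial\Omega\times\TT}(\beta\partial_tu_n+\gamma u_n)v=0 .
\end{equation}
Subtract these identities for $n$ and $m$, and take $v=u_n-u_m$. This gives
\[
\|\nabla(u_n-u_m)\|_{L^2(\Omega\times\TT)}^2\leq C\Bigl(\|u_n-u_m\|_\infty+\frac1n+\frac1m\Bigr).
\]
So $\nabla u_n\to\nabla u$ in $L^2(\Omega\times\TT)$, and by \eqref{HJ}, $\Delta_\eps u_n\to\Delta u$ in $L^1(\Omega\times\TT)$. On $\partial\Omega\times\TT$, $\partial_tu_n\to u_t$ weakly-$*$ in $L^\infty$. Passing to the limit in \eqref{greenn} gives \eqref{green}. This proves Theorem~\ref{thm:ex}. \qed

\begin{remark}
In case (A), the time mean $\bar f$ of the source need not vanish. Let $\bar u\in C^1(\overline\Omega)$ solve $c^2\Delta\bar u=\bar f$ with $\partial_\nu\bar u+\gamma\bar u=0$. The equation for $u-\bar u$ is \eqref{HJ} with source $f-\bar f$ and $P_0=(\nabla\bar u,p_0)$. The proofs above use only that $P_0$ is bounded and independent of $t$. The constants then depend on $\|\nabla\bar u\|_\infty$.
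\end{remark}

\section{The far field; proof of Theorems~\ref{thm:sat} (ii) and~\ref{thm:far}}\label{sec:far}

In this section $b$, $c$, $\eta$ are constant, $\sigma\in\{0,1\}$ and $f=0$. Let $u$ be as in Theorem~\ref{thm:far}. We apply Lemmas~\ref{lem:local}, \ref{lem:grad} and~\ref{lem:ole} in turn, on balls with arbitrary centres. They give a constant $C_0$, independent of $u$ and $R$, such that
\begin{equation}\label{class}
|Du|\leq C_0,\qquad u_{tt}\leq C_0
\end{equation}
in $B_{R-R_u}\times\TT$. Let $\mathcal C_r$ be the set of admissible solutions in $B_r$ that satisfy \eqref{class} there. Define
\[
n_u(x)=\Pi_u(x)+\|\nabla u(x,\cdot)\|_{L^\infty(\TT)},\qquad s(r)=\sup_{u\in\mathcal C_r}n_u(0)\leq2C_0 .
\]
The function $s$ is nonincreasing. By translation invariance, $n_u(x)\leq s(r-|x|)$ for $u\in\mathcal C_r$. Theorem~\ref{thm:far} will follow from
\begin{equation}\label{goal}
s(r)\leq C\,W(r).
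\end{equation}

\subsubsection*{Energy estimates}
The constant $C_0$ is not small, so solutions in $\mathcal C_r$ may still be degenerate. They nevertheless satisfy two inequalities of linear form.

\begin{lemma}\label{lem:energy}
Let $u\in\mathcal C_r$ and $p=u_t$. Then $\nabla p\in L^2_{loc}$. For all $\chi\in C_c^\infty(B_r)$ and all unit balls $B\Subset B_r$,
\begin{align}
\int_{B_r\times\TT}\chi^2|\nabla p|^2&\leq C\int_{B_r\times\TT}|\nabla\chi|^2p^2,\label{cacc}\\
\int_{B\times\TT}p^2&\leq C\int_{B\times\TT}|\nabla p|^2 .\label{poin}
\end{align}
\end{lemma}

\begin{proof}
Let $v=Ju$ and $e=JH-Q(JP)$, with $J$ as in the proof of Lemma~\ref{lem:ole}. Then $v_{tt}\leq C_0$ and $e\geq0$, and $e\to0$ in $L^1$ as $h\to0$. Moreover
\[
\bigl(\eta(v_t+p_0)^2+\sigma|\nabla v|^2+e\bigr)_t=c^2\Delta v+b\Delta v_t .
\]
We test with $\chi^2g(v_t)$, where
\[
g(z)=\int_0^z\exp(-2\sigma y/c^2)\,dy,\qquad\text{so that}\qquad c^2g'+2\sigma g=c^2 .
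\]
The term containing $\eta$ is a time derivative. The terms containing $\chi^2\nabla v\cdot\nabla v_t$ add up to the time derivative $c^2\chi^2\nabla v\cdot\nabla v_t$. Both integrate to zero, and we are left with
\[
b\int\chi^2g'(v_t)|\nabla v_t|^2=\int\chi^2g'(v_t)\,v_{tt}\,e-2\int\chi\,g(v_t)\,\nabla\chi\cdot\bigl(c^2\nabla v+b\nabla v_t\bigr).
\]
On $[-C_0,C_0]$, $g'$ lies between two positive constants. The first term on the right is therefore at most $C\int\chi^2e$, which tends to zero. In the second we use Young's inequality and Wirtinger's inequality $\int_\TT|\nabla v|^2\leq\omega^{-2}\int_\TT|\nabla v_t|^2$. Letting $h\to0$ gives \eqref{cacc}.

To prove \eqref{poin}, let $\delta=\|\nabla p\|_{L^2(B\times\TT)}$. By Wirtinger's inequality, $\|\nabla u\|_{L^2(B\times\TT)}\leq C\delta$. Fix $0\leq\varphi\in C_c^\infty(B)$ with integral one, and set
\[
y(t)=p_0+\int\varphi\,p\,dx .
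\]
Then $y$ is bounded, has mean $p_0$, and satisfies $y'\leq C_0$. By Poincar\'e's inequality in $x$, $\|p+p_0-y\|_{L^2(B\times\TT)}\leq C\delta$. It thus suffices to show that $\|y-p_0\|_{L^2(\TT)}\leq C\delta$.

Testing \eqref{weak} with $\varphi$ gives
\[
\frac{d}{dt}\int\bigl(\varphi H+b\nabla\varphi\cdot\nabla u\bigr)\,dx=-c^2\int\nabla\varphi\cdot\nabla u\,dx .
\]
Hence $\int\varphi H\,dx$ is within $C\delta$ of a constant in $L^2(\TT)$. By \eqref{class}, $|H-\eta y^2|\leq C(|p+p_0-y|+|\nabla u|)$. If $a\geq0$ and $a^2$ is the mean of $y^2$, it follows that
\begin{equation}\label{ysq}
\|y^2-a^2\|_{L^2(\TT)}\leq C\delta .
\end{equation}

If $y\geq p_0/4$ a.e., then \eqref{ysq} gives $\|y-p_0\|_{L^2}\leq\|y-a\|_{L^2}\leq C\delta$. Otherwise the periodic function $y$ must rise across the whole interval $(p_0/4,p_0)$. Since $y'\leq C_0$, it spends time at least $p_0/(4C_0)$ in each of $[p_0/4,p_0/2]$ and $[3p_0/4,p_0]$. On one of these two intervals, $|y^2-a^2|\geq p_0^2/8$. So \eqref{ysq} forces $\delta\geq C^{-1}$, and the desired bound holds because $y$ is bounded.
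\end{proof}

For $u\in\mathcal C_r$, let $I(\rho)=\int_{B_\rho\times\TT}p^2$. Cover $B_\rho$ by unit balls with bounded overlap, and apply \eqref{poin} and then \eqref{cacc}. For $\rho+3\leq r$ we get
\[
I(\rho)\leq C\int_{B_{\rho+2}\times\TT}|\nabla p|^2\leq C\bigl(I(\rho+3)-I(\rho)\bigr).
\]
Thus $I(\rho)\leq\frac C{1+C}I(\rho+3)$. Since $I(r)\leq Cr^d$, the quantity $I(1)$ decays exponentially in $r$. As $u$ has zero mean and is uniformly Lipschitz, $M=\|u\|_{L^\infty(B_1\times\TT)}$ also decays exponentially.

From $u_{tt}\leq C_0$ we get $\Pi_u(0)\leq2M/h+C_0h$ for all $h>0$. Since $\Delta u$ is bounded, \eqref{poisson} gives $|\nabla u(0,t)|\leq C(M/h+h)$ for $h\leq1$. Choosing $h=M^{1/2}$ for large $r$, we conclude that
\begin{equation}\label{somerate}
s(r)\leq Ce^{-\mu r}\qquad\text{for some }\mu>0 .
\end{equation}

\subsubsection*{The sharp rate}
Let $r$ be so large that $s(r-2)\leq1/(4\eta)$, and let $u\in\mathcal C_r$. Put $\tilde H=u_t+Q(Du)$, which differs from $H$ by a constant. In $B_2\times\TT$ we have
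\[
|\tilde H|+|(\K\tilde H)_t|+|\Delta u|\leq Cs(r-2).
\]
Let $u^+=u(\cdot,\cdot+h)$. By \eqref{HJ}, the difference quotient $v=(u^+-u)/h$ satisfies
\[
\bigl|\bigl(1+\eta(u_t+u_t^+)\bigr)v_t+\sigma\nabla(u+u^+)\cdot\nabla v-b\Delta v\bigr|\leq Cs(r-2).
\]
The coefficient of $v_t$ lies in $[\frac12,\frac32]$. So \eqref{ks} bounds a H\"older norm of $u_t$ on $\overline B_1\times\TT$ by $Cs(r-2)$. The bounds on $\Delta u$ and $u_t$ do the same for $\nabla u$, by elliptic regularity and interpolation. The embedding $C^{1,\theta}\subset C^1$ is compact, so Ehrling's lemma yields
\begin{equation}\label{ehrling}
n_u(0)\leq\tfrac12e^{-2\alpha}s(r-2)+C\|u\|_{L^2(B_1\times\TT)} .
\end{equation}

We estimate the last term by expanding in harmonics. Write $u=\sum_{m\neq0}u_m(x)e^{im\omega t}$, and let $Q_m$ be the Fourier coefficients of $Q(Du)$. Equation \eqref{weak} becomes
\begin{equation}\label{helm}
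(-\Delta+k_m^2)u_m=-a_mQ_m,\qquad
k_m^2=\frac{-m^2\omega^2}{c^2+im\omega b},\qquad a_m=\frac{im\omega}{c^2+im\omega b},
\end{equation}
where $\Re k_m>0$ and $|a_m|\leq1/b$. With $\rho_m=|c^2+im\omega b|$ we have
\[
(\Re k_m)^2=\frac1{2b^2}\Bigl(1-\frac{c^4}{\rho_m^2}\Bigr)(\rho_m-c^2).
\]
This increases with $|m|$, so $\Re k_m\geq\Re k_1=\alpha$. For $d=1,2,3$, the fundamental solution $E_m$ of $-\Delta+k_m^2$ is, respectively,
\[
\frac{e^{-k_m|x|}}{2k_m},\qquad\frac{K_0(k_m|x|)}{2\pi},\qquad\frac{e^{-k_m|x|}}{4\pi|x|}.
\]
The modified Bessel functions satisfy $|K_j(z)|\leq K_j(\Re z)$. Hence, uniformly in $m$,
\begin{equation}\label{Em}
|E_m(x)|\leq C|x|^{-\frac{d-1}2}e^{-\alpha|x|}.
\end{equation}

Take $\chi\in C_c^\infty(B_r)$ equal to one on $B_{r-1}$, with derivatives bounded independently of $r$. Then
\[
u_m(0)=-\int E_m\bigl(\chi a_mQ_m+2\nabla\chi\cdot\nabla u_m+u_m\Delta\chi\bigr)\,dx .
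\]
We take the $\ell^2$ norm in $m$, using \eqref{Em}, Minkowski's inequality and Parseval's identity. Since $Q(Du)\leq Cs(r-|x|)^2$, polar coordinates give
\[
\|u(0,\cdot)\|_{L^2(\TT)}\leq CF(r),\qquad F(r)=W(r)+\int_0^rW(r-\rho)\,s(\rho)^2\,d\rho .
\]
Apply this on the balls of radius $r-1$ centred in $B_1$, and insert the result in \eqref{ehrling}. For all large $r$ we obtain
\begin{equation}\label{volterra}
s(r)\leq\tfrac12e^{-2\alpha}s(r-2)+CF(r-1).
\end{equation}

Suppose that \eqref{somerate} holds with exponent $\mu$. Put $W_\mu(r)=e^{-3\mu r/2}$ if $\mu\leq\alpha/2$, and $W_\mu=W$ if $\mu>\alpha/2$. In both cases $F\leq CW_\mu$. In the first case this follows from $W\leq CW_\mu$, and in the second from $W(r-\rho)\leq e^{\alpha\rho}W(r)$. Also $W_\mu(r-\rho)\leq e^{\alpha\rho}W_\mu(r)$ for $0\leq\rho\leq r$. So \eqref{volterra} implies
\[
\frac{s(r)}{W_\mu(r)}\leq\frac12\,\frac{s(r-2)}{W_\mu(r-2)}+C,
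\]
and hence $s\leq CW_\mu$. After finitely many such steps the exponent exceeds $\alpha/2$, and one more step gives \eqref{goal}.

This proves Theorem~\ref{thm:far}. Together with Theorem~\ref{thm:sat} (i), it gives the upper bound in Theorem~\ref{thm:sat} (ii).

\subsubsection*{Lower bounds}
It remains to show that $S(R)\geq C^{-1}W(R)$ for all $R$, and that $S(R)\geq C^{-1}R^{-2}$ for small $R$. The solutions we construct are $C^1$, hence admissible.

Fix $\mu\in(\alpha/2,\alpha)$. Consider the Banach space of real zero mean functions with $u_m\in C^1(\overline B_R)$ and finite norm
\[
\|u\|_*=\sum_{m\neq0}\sup_{x\in B_R}e^{\mu(R-|x|)}\bigl(|m||u_m|+|\nabla u_m|\bigr).
\]
Let $\Phi_k(x)$ be the average of $e^{k\,\xi\cdot x}$ over $|\xi|=1$. It solves $\Delta\Phi_k=k^2\Phi_k$, and $|\Phi_{k_1}|+|\nabla\Phi_{k_1}|\leq C\Phi_\alpha\leq C/W(|x|)$. For $a>0$, the solution
\[
u^0=a\,W(R)\,\Re\bigl(e^{i\omega t}\Phi_{k_1}(x)\bigr)
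\]
of the linear equation therefore has $\|u^0\|_*\leq Ca$, uniformly in $R$.

Next, $|k_m|^2$ is comparable to $|m|$, and $\Re k_m-\mu\geq|k_m|/C$. The formulas for $E_m$ then give
\[
\sup_{m\neq0}\int_{\R^d}\bigl(|m||E_m|+|\nabla E_m|\bigr)e^{\mu|x|}\,dx<\infty .
\]
So the last term in
\[
u_m=u_m^0-a_m\,E_m*(\mathbf 1_{B_R}Q_m),\qquad m\neq0,
\]
comes from a bilinear map that is bounded in $\|\cdot\|_*$, uniformly in $R$. For small $a$, the contraction principle gives a solution of \eqref{helm} in $B_R$ with $\|u\|_*\leq Ca$. By \eqref{Em},
\[
\Bigl|u_1(0)-\frac a2W(R)\Bigr|\leq Ca^2\int_0^RW(R-\rho)\,e^{-2\mu\rho}\,d\rho\leq Ca^2W(R).
\]
Fixing a small $a$, we get $S(R)\geq\omega|u_1(0)|\geq C^{-1}W(R)$.

For small $R$ we use plane waves. For $\rho\in(0,1]$, consider the Cauchy problem in $y$
\[
b\,q_{yy}=(1-\K)\bigl(\rho^2q+\eta q^2\bigr)_t,\qquad q(0,t)=\cos\omega t,\quad q_y(0,t)=0 .
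\]
For $0<\ell\leq1$, let $X_\ell$ be the space of real zero mean functions on $\TT$ with finite norm $\sum|q_m|e^{\ell|m|}$. For $\ell'<\ell$, the right-hand side maps bounded subsets of $X_\ell$ to $X_{\ell'}$, with size and Lipschitz constant at most $C/(\ell-\ell')$. These are the hypotheses of the abstract Cauchy-Kovalevskaya theorem \cite{Nishida} for the first order system in $(q,q_y)$. That theorem gives a solution for $|y|<y_0$, where $y_0>0$ does not depend on $\rho$.

For $R\leq y_0$, take $\rho=R/y_0$. The zero mean function $u$ with $u_t=\rho^{-2}q(x_1/\rho,t)$ solves the Westervelt equation in $B_R$. Hence $S(R)\geq y_0^2R^{-2}$. This completes the proof of Theorem~\ref{thm:sat}. \qed

\section{Positive relaxation time; proof of Theorem~\ref{thm:tau}}\label{sec:tau}

For $\tau>0$, certain square waves travel at speed $\sqrt{b/\tau}$ without attenuation. We show that they can be smoothed over any finite distance.

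We look for solutions that depend only on $x=x_1$ and $t$. With $\varsigma=\sqrt{\tau/b}$, equation \eqref{model} with $f=0$ is equivalent to
\begin{equation}\label{plane}
b\bigl(u_{xx}-\varsigma^2u_{tt}\bigr)=(1-\K)\bigl((1-\tau\Lambda)u_t+\eta u_t^2+\sigma u_x^2\bigr).
\end{equation}
For a constant $\Psi_0$, define
\[
\Psi(v,w)=\frac{(1-\tau\Lambda)(v+w)+\eta(v+w)^2+\sigma\varsigma^2(w-v)^2}{2\varsigma b}-\Psi_0,
\]
and consider the system
\begin{equation}\label{char}
v_x+\varsigma v_t=-(1-\K)\Psi(v,w),\qquad w_x-\varsigma w_t=(1-\K)\Psi(v,w).
\end{equation}
It preserves the time means of $v$ and $w$. Suppose that these vanish, and let $u$ be the zero mean time primitive of $v+w$. Adding the two equations gives $u_x=\varsigma(w-v)$. Subtracting them gives \eqref{plane}.

We regard \eqref{char} as a semilinear evolution in $x$. Its right-hand side is a polynomial map on $C(\TT)$ that commutes with time translations. Smooth data therefore give a smooth solution for as long as that solution stays bounded.

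Choose $\Psi_0$ so large that the quadratic polynomial $\Psi(\cdot,0)$ has roots $p_-<0$ and $p_+\geq A+1$. Take a zero mean square wave with values $p_\pm$ and mollify it. For any small $\delta>0$, this gives a smooth zero mean function $v_0:\TT\to[p_-,p_+]$ that attains $p_+$, and equals $p_+$ or $p_-$ outside a set $E$ of measure at most $\delta$. We solve \eqref{char} with $(v,w)=(v_0,0)$ at $x=0$.

For comparison, let $\bar v$ solve $\bar v_x+\varsigma\bar v_t=-\Psi(\bar v,0)$ with $\bar v(0,\cdot)=v_0$. Along characteristics this is an ordinary differential equation with equilibria $p_\pm$. So $\bar v$ exists for all $x$, stays in $[p_-,p_+]$, and has $\max_t\bar v(x,t)=p_+$. The bounded function $\bar\Psi=\Psi(\bar v,0)$ vanishes unless $t-\varsigma x\in E$. Therefore
\[
|\K\bar\Psi|\leq C\delta,\qquad
\int_{-R}^R\bigl|\bar\Psi(x,t-\varsigma x)\bigr|\,dx\leq C\delta\quad\text{for all }t .
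\]
The second bound holds because the integrand vanishes unless $t-2\varsigma x\in E$. Here $C$ depends on $\tau$, $A$ and $R$, but not on $\delta$.

Let $e(x)=\max_t\bigl(|v-\bar v|+|w|\bigr)$. As long as $e\leq1$, we have $|\Psi(v,w)-\bar\Psi|\leq Ce$. Integrating the equations for $v-\bar v$ and $w$ along their characteristics then gives
\[
e(x)\leq C\delta+C\Bigl|\int_0^xe(y)\,dy\Bigr|,\qquad|x|\leq R .
\]
For small $\delta$, Gronwall's inequality keeps $e\leq\frac12$. The solution therefore exists and is smooth for $|x|\leq R$. It satisfies $\max_tu_t(x,t)\geq p_+-\frac12\geq A$. \qed

\end{document}
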